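# Unitarity with finitely many open string states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiunitary cover of a D-brane category is normally built from infinitely many branes and string modes. I show that in the topological B model a finite amount of data often gives the whole cover exactly. For any smooth quasi-projective variety $Z$, all compactly supported branes on $Z\times\mathbb C$ are condensates of one arbitrarily chosen brane with a finite-dimensional off-shell state space. On $X\times\mathbb C^2$, with $X$ Calabi-Yau, this state space also carries the pairing needed for a cubic action. For total spaces of vector bundles over smooth projective varieties, I determine exactly when a finite description exists. A compact Calabi-Yau manifold never has one.

## 1 Introduction

Open string field theory makes two competing demands. To be complete, it must contain every brane that can form by condensation, and this makes its state space enormous. To be computable, it must be cut down to finitely many branes and modes, which is normally an approximation.

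Lazaroiu [1, 2] made the first demand precise. A dG category $\mathcal A$ of branes has a *quasiunitary cover* $c(\mathcal A)$, which is closed under formation of composites. For topological strings one first passes to the shift completion $\tilde{\mathcal A}$. The conclusions of [1] pose the problem of finding minimal generators for such a cover, and doubt that D-particles can serve on nontrivial geometries. I consider a stronger question.

**Problem.** When is a category of branes the cover of finitely many branes with finitely many off-shell states, and which branes can be used?

Call a dG category *finite* if it has finitely many objects and its morphism spaces have finite total dimension. Call it *cyclic of degree $D$* if it has a nondegenerate, invariant, graded-symmetric pairing of degree $D$. A *finite model* of a dG category $\mathcal T$ is a finite $\mathcal A$ together with a quasi-equivalence $c(\tilde{\mathcal A})\simeq\mathcal T$. The images of the objects of $\mathcal A$ are its *elementary branes*.

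For a smooth complex variety $Y$, let $D_c(Y)$ be the bounded derived dG category of coherent sheaves with compact support. Let $K_Y$ be the total space of the canonical bundle.

**Theorem 1.** *Let $Z$ be a smooth quasi-projective variety.*

*(a) Every object of $D_c(Z\times\mathbb C)$ is the sole elementary brane of some finite model of $D_c(Z\times\mathbb C)$.*

*(b) The same holds for $D_c(K_Z\times\mathbb C)$, with a model that is cyclic of degree $\dim Z+2$. This includes $D_c(X\times\mathbb C^2)$ for every projective Calabi-Yau manifold $X$.*

Say that the diagonal of $Y$ *decomposes* if $[\mathcal O_\Delta]\in K_0(Y\times Y)$ is a finite sum of external products.

**Theorem 2.** *Let $Y$ be a smooth quasi-projective variety of dimension $m$.*

*(a) If the diagonal of $Y$ decomposes, then $D_c(Y)$ has a finite model, and $D_c(K_Y)$ has a finite model that is cyclic of degree $m+1$.*

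*(b) Suppose $Y$ is the total space of a vector bundle, possibly of rank zero, over a smooth projective variety. If $D_c(Y)$ has a finite model, then the diagonal of $Y$ decomposes.*

*(c) Suppose $Y$ is projective and its diagonal decomposes. Then $E_1,\dots,E_s$ are the elementary branes of some finite model if and only if their classes generate $K_0(Y)$. The least possible $s$ is $\dim H^*(Y,\mathbb Q)$, and $H^{p,q}(Y)=0$ for $p\ne q$.*

By (b) and (c), a compact Calabi-Yau manifold of positive dimension has no finite model. So the factor $\mathbb C$ in Theorem 1(a) cannot be removed.

Several earlier results are close to these. Block [3] recovered the derived category of a compact complex manifold from superconnections, using infinite-dimensional Dolbeault complexes. Erler and Maccaferri [4] obtained general bosonic D-branes as solutions on one reference brane, again with infinitely many fields. Finite descriptions are familiar for flat space, where they include the twisted IKKT model [5], and for local Calabi-Yau manifolds built from exceptional collections [6]. Booth and Lazarev [7] represent general moduli problems by coalgebras, which need not be finite-dimensional.

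The closest mathematical work is Efimov's Wall obstruction for dG categories [8, §6], which introduced the condition on the diagonal. Together with Orlov's results [9], it tells us when the derived category of a projective variety consists of the perfect modules over a finite-dimensional dG algebra. Perfect modules are summands of *one-sided* twisted complexes, and finitely many compactly supported branes never generate $D_c(Z\times\mathbb C)$ in that sense. Theorem 1 depends on the two-sided complexes of [1], and Theorem 2(b) has to exclude this much larger class. Proposition 5.1 below is a version of Efimov's theorem, for which I claim no novelty. I prove it in the form needed here.

## 2 Finite dG categories and their covers

I work over $\mathbb C$ with the Koszul sign rule. Put $S=\bigoplus_{a=1}^r\mathbb Ce_a$. A finite dG category with $r$ objects is the same as a finite-dimensional dG algebra $(A,Q)$ under $S$, with $\mathrm{Hom}(b,a)=e_aAe_b$.

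It is useful to allow a *tadpole*, or curvature. This is an element $h\in\bigoplus_a e_aA^2e_a$ with $Qh=0$, and the condition $Q^2=0$ is replaced by $Q^2=[h,\cdot\,]$. For $S$-bimodules write
$$M\circ N=\bigoplus_{a,b}e_aMe_b\otimes e_aNe_b .$$

An object of $c(\tilde A)$ is a finite-dimensional graded $S$-module $V=\bigoplus_a V_a$ with a degree one element $q\in\mathrm{End}(V)\circ A$ satisfying
$$h+Qq+q^2=0. \tag{1}$$
The morphisms from $(V,q)$ to $(V',q')$ form the complex $\mathrm{Hom}(V,V')\circ A$, with differential
$$u\mapsto Qu+q'u-(-1)^{|u|}uq .$$
This squares to zero even if $h\neq0$. For $h=0$, choosing bases of the $V_a$ gives the generalized twisted complexes of [1].

Now let $\mathcal A\subset c(\tilde A)$ be the full subcategory on objects $(V^i,q_i)$, $i=1,\dots,s$. It is finite and has no tadpole. The vacuum shift $q\mapsto q+\bigoplus_i1\otimes q_i$ matches the equations of motion and the differentials. Hence, as in [2]:

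**(Shift)** $c(\tilde{\mathcal A})$ is the full subcategory of $c(\tilde A)$ on the objects whose underlying module has the form $\bigoplus_iU_i\otimes V^i$, with $U_i$ graded vector spaces.

Suppose $A$ has a degree $D$ functional $\mathrm{tr}$ that kills graded commutators and the image of $Q$, with $\mathrm{tr}(uv)$ nondegenerate. I then call $A$ cyclic. The pairing $\langle u,v\rangle=(\mathrm{str}\otimes\mathrm{tr})(uv)$ makes $\mathcal A$ cyclic of the same degree. For odd $D$, the equation of motion on $\mathcal A$ is the Euler-Lagrange equation of
$$I(\phi)=\tfrac12\langle\phi,Q\phi\rangle+\tfrac13\langle\phi,\phi\phi\rangle$$
on odd fields $\phi$. For $D=3$ one can restrict to fields of degree one.

## 3 Generalized complexes as quiver representations

An *$S$-algebra* is a dG algebra under $S$. A *cell algebra* is a path algebra $F=T_S(W)$ on a well-ordered set of homogeneous arrows $x_j$, such that $dx_j$ involves only earlier arrows. It is *finite* if there are finitely many arrows, and *quadratic* if the $dx_j$ involve only paths of length at most two. Cell algebras are cofibrant, so maps from them lift along surjective quasi-isomorphisms.

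Put $F^e=F\otimes F^{op}$. A *finite cell bimodule* is built from shifts of the $Fe_a\otimes e_bF$ by finitely many cones. Let $D_{fd}(F)$ be the derived dG category of left modules with finite-dimensional total cohomology.

String field equations are quadratic, so the first step is to lower the degree of $d$ while keeping finitely many arrows.

**Lemma 3.1.** *Every finite cell algebra $F$ is quasi-isomorphic to a finite quadratic cell algebra.*

*Proof.* Give the arrows positive integer weights such that every path in $dx_j$ has smaller weight than $x_j$. Let $N$ be the largest weight of an arrow.

Let $F'$ be free on the symbols $[a_1|\cdots|a_p]$, where the $a_i$ are composable nonempty paths of total weight at most $N$. Such a symbol has degree $\sum|a_i|+1-p$. Use the cobar-bar differential [10, §6]:
$$d[a_1|\cdots|a_p]=\sum\pm[\cdots|da_i|\cdots]+\sum\pm[\cdots|a_ia_{i+1}|\cdots]+\sum\pm[a_1|\cdots|a_i][a_{i+1}|\cdots|a_p].$$
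Here $[e_a]=e_a$, and a longer symbol containing some $e_a$ is zero. No term raises the weight, so the truncation is consistent. Ordering symbols by weight and then by $p$ makes $F'$ a finite quadratic cell algebra.

Define a dG map $F'\to F$ by $[a]\mapsto a$, sending longer symbols to zero. Filter both algebras by weight. In the associated graded complexes the terms containing $da_i$ disappear, and everything splits according to the underlying path $x_{j_1}\cdots x_{j_n}$.

Filter one such summand of $F'$ by the number of brackets. The remaining differential only erases bars. For a bracket containing $\ell$ arrows it gives the complex $(\mathbb C\xrightarrow{\sim}\mathbb C)^{\otimes(\ell-1)}$, which is acyclic unless $\ell=1$. The only surviving class is $[x_{j_1}]\cdots[x_{j_n}]$. It is present by the choice of $N$, and it maps to the given path. Thus $F'\to F$ is a quasi-isomorphism. ∎

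Let $F$ now be finite and quadratic. For each arrow $x_j\in e_aFe_b$, introduce a vector $\xi^j\in e_a\bar Ae_b$ of degree $1-|x_j|$. Put $A=S\oplus\bar A$ and $\tau=\sum_jx_j\otimes\xi^j$. The equation
$$h+(d+Q)\tau+\tau^2=0\qquad\text{in }F\circ A \tag{2}$$
defines $h$, $Q$ and the product on $\bar A$, as the coefficients of paths of length $0$, $1$ and $2$.

The components of $d^2\tau=0$ of lengths $0,1,2,3$ are, respectively, $Qh=0$, $Q^2=[h,\cdot\,]$, the Leibniz rule and associativity. So $A$ is a finite dG category with tadpole, which I call the *dual* of $F$. This is nonhomogeneous Koszul duality [10]. Conversely, (2) recovers $d$ from $A$.

**Proposition 3.2.** *The objects of $c(\tilde A)$ are exactly the finite-dimensional dG $F$-modules, and $c(\tilde A)\simeq D_{fd}(F)$.*

*Proof.* Write $q=d_V\otimes1+\sum_j\rho(x_j)\otimes\xi^j$. By (2), equation (1) says that $d_V^2=0$ and $[d_V,\rho(x_j)]=\rho(dx_j)$. This proves the first claim.

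The bimodule $\Omega_F=\ker(F\otimes_SF\to F)$ is isomorphic to $F\otimes_SW\otimes_SF$ and corepresents $S$-linear derivations. So $K=\mathrm{Cone}(\Omega_F\to F\otimes_SF)$ is a finite cell resolution of the bimodule $F$. For every dG bimodule $M$,
$$\mathrm{Hom}_{F^e}(K,M)\cong\big(M\circ A,\ d+Q+[\tau,\cdot\,]\big). \tag{3}$$
Indeed, maps out of $F\otimes_SF$ give $M\circ S$, and $\delta\mapsto(\delta\otimes1)\tau$ identifies derivations with $M\circ\bar A$. Applying $\delta\otimes1$ to (2) gives
$$(d+Q+[\tau,\cdot\,])(\delta\otimes1)\tau=([d,\delta]\otimes1)\tau ,$$
and $[\tau,m]$ corresponds to the inner derivation defined by $m\in M\circ S$. This proves (3).

Let $\mathcal R$ be defined like $c(\tilde A)$, but with $V$ of arbitrary dimension. Taking $M=\mathrm{Hom}(V,V')$ in (3) gives
$$\mathcal R(V,V')=\mathrm{Hom}_F(K\otimes_FV,V').$$
This computes $R\mathrm{Hom}_F(V,V')$, since $K\otimes_FV$ is a semi-free resolution of $V$. The dG functor $f\mapsto f\otimes1$ from $F$-modules to $\mathcal R$ is precomposition with $K\otimes_FV\to V$. It therefore inverts quasi-isomorphisms up to homotopy, and restricts to a quasi-equivalence from semi-free modules to $\mathcal R$.

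It remains to replace a module $V$ with finite-dimensional cohomology by a finite-dimensional module. Choose a quasi-isomorphism $f:H\to V$ of complexes of $S$-modules, with $H$ finite-dimensional. Let $P\subset\mathrm{End}(\mathrm{Cone}f)$ be the subalgebra preserving $V$. Restriction $P\to\mathrm{End}(V)$ is surjective, with acyclic kernel $\mathrm{Hom}(H[1],\mathrm{Cone}f)$. The action of $F$ therefore lifts to $P$. This makes
$$0\to V\to\mathrm{Cone}f\to H[1]\to0$$
an exact sequence of $F$-modules with acyclic middle term, so $V\cong H$ in the derived category. ∎

To obtain an action, add a Lagrange multiplier for each equation, as in [6]. Let $A'=A\oplus A^*[-D]$ be the square-zero extension of $A$ by its shifted dual bimodule. It is cyclic of degree $D$, with $\mathrm{tr}(a+\lambda)=\lambda(1)$. Put
$$K^\vee=\mathrm{Hom}_{F^e}(K,F^e),\qquad \Pi_D(F)=T_F(K^\vee[D-1]).$$
The latter is Keller's Calabi-Yau completion [11].

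**Proposition 3.3.** *$\Pi_D(F)$ is a finite quadratic cell algebra with dual $A'$.*

*Proof.* Define a quadratic algebra $F'$ by equation (2) for $A'$. Write its canonical element as $\tau+\sigma$, with $\sigma\in F'\circ A^*[-D]$. The equation splits into (2) for $\tau$ and the linear equation $(d+Q)\sigma+[\tau,\sigma]=0$.

Hence $F'=T_F(P)$, where the bimodule $P$ generated by the new arrows satisfies
$$\mathrm{Hom}_{F^e}(P,M)\cong\big(M\circ A^*,\ d+Q+[\tau,\cdot\,]\big)[1-D].$$
The transpose of (3), applied to $M^*$, identifies the complex in parentheses with $K\otimes_{F^e}M$. Therefore $P\cong K^\vee[D-1]$. The dual of a finite cell bimodule is again one, with the cells in reverse order. So $F'$ is a cell algebra. ∎

## 4 Unitarity and charges

The algebra $A$ may have a tadpole, in which case its objects are not themselves branes. I now expand around actual solutions, and show that conservation of charge is the only restriction on what they generate.

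The *charge* of $V\in D_{fd}(F)$ is the vector of Euler characteristics $(\chi(V_a))_a\in\mathbb Z^r$. The charges form a subgroup $\Gamma\subset\mathbb Z^r$.

**Proposition 4.1.** *Let $F$ be a finite quadratic cell algebra. Let $E_1,\dots,E_s\in D_{fd}(F)$, $s\geq1$, have charges that generate $\Gamma$. Then $D_{fd}(F)$ has a finite model with elementary branes $E_i$. If the dual of $F$ is cyclic of degree $D$, so is this model.*

*Proof.* Every acyclic complex $C$ of $S$-modules admits an action of $F$. One defines it arrow by arrow, using that $\mathrm{End}(C)$ is acyclic.

Represent $E_i$ by a finite-dimensional module $V^i$. By adding an acyclic module, arrange that $V^1_a\neq0$ for every $a$. Let $\mathcal A\subset c(\tilde A)$ be the full subcategory on the $V^i$. By (Shift) and Proposition 3.2, it suffices to show the following: any finite-dimensional module $V$ has the graded shape $\bigoplus_iU_i\otimes V^i$ after adding an acyclic module.

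Let $v,v^i\in\mathbb N[z^{\pm1}]^r$ be the Poincaré polynomials of $V$ and $V^i$. By hypothesis, $v(-1)=\sum_in_iv^i(-1)$ for some integers $n_i$. Choose $u_i\in\mathbb N[z^{\pm1}]$ with $u_i(-1)=n_i$. Then
$$\sum_iu_iv^i=v+(1+z)w,\qquad w\in\mathbb Z[z^{\pm1}]^r .$$
Replacing $u_1$ by $u_1+(1+z)p$ replaces $w$ by $w+pv^1$. Every component of $v^1$ is nonzero, so a suitable $p\in\mathbb N[z^{\pm1}]$ makes all coefficients of $w$ nonnegative. Now $(1+z)w$ is the Poincaré polynomial of an acyclic complex, as required. The last claim follows from Section 2. ∎

## 5 Finiteness from a mapping torus

Geometry does not directly supply finite cell algebras. It supplies their homotopy retracts, which are called *homotopically finitely presented* (hfp). Equivalently, $B$ is hfp if the derived mapping space $\mathrm{Map}(B,-)$ commutes with filtered homotopy colimits [12]. The next proof closes this gap by Mather's mapping torus trick [13].

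**Proposition 5.1** (cf. [8]). *Let $B$ be an hfp $S$-algebra. Suppose the bimodule $B$ is perfect, and its class in $K_0(B^e)$ is an integer combination of the classes $[Be_a\otimes e_bB]$. Then $B$ is quasi-isomorphic to a finite cell algebra.*

*Proof.* We may take $B$ to be a cell algebra. There are a finite cell algebra $F$ and maps $i:B\to F$, $\rho:F\to B$ with $\rho i$ homotopic to the identity.

For an endomorphism $f$ of a cell algebra, define its mapping torus $T(f)$ by adjoining one arrow $sx$ of degree $|x|-1$ for each arrow $x$, with
$$d(sx)=x-f(x)-s(dx),\qquad s(ab)=s(a)f(b)+(-1)^{|a|}a\,s(b).$$
This glues together the ends of the standard Baues-Lemaire cylinder [14], so it is the homotopy coequalizer of $f$ and the identity. In other words, $\mathrm{Map}(T(f),R)$ is the space of maps $g$ to $R$ with a homotopy $g\simeq gf$.

Consider the space of maps $g:B\to R$ and $g':F\to R$ with homotopies $g\simeq g'i$ and $g'\simeq g\rho$. Eliminating $g$ gives $\mathrm{Map}(T(i\rho),R)$. Eliminating $g'$ gives $\mathrm{Map}(T(\rho i),R)$. Hence
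$$T(i\rho)\simeq T(\rho i)\simeq T(\mathrm{id}_B)=T_B(\Omega_B[1]).$$
The last equality holds because for $f=\mathrm{id}$ the map $s$ is the universal derivation of degree $-1$. The left side is a finite cell algebra.

Thomason's theorem [15] says that an object lies in a dense triangulated subcategory exactly when its class comes from the $K_0$ of that subcategory. Finite cell bimodules are dense among perfect ones, and $[\Omega_B]=[B\otimes_SB]-[B]$. So $\Omega_B[1]$ is quasi-isomorphic to a finite cell bimodule $P$. Both are semi-free, hence $T_B(P)\simeq T_B(\Omega_B[1])$ is quasi-isomorphic to a finite cell algebra.

This property survives adjoining one arrow $x$ with prescribed differential $z$. To see this, let $F_0\to R$ be a quasi-isomorphism from a finite cell algebra, and choose a cycle $z_0\in F_0$ mapping to $z+dy$. Adjoin $x_0$ with $dx_0=z_0$. Then $x_0\mapsto x+y$ gives a quasi-isomorphism $F_0\langle x_0\rangle\to R\langle x\rangle$, as one sees by filtering by the number of new arrows.

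Finally, $T_B(\mathrm{Cone}\,\mathrm{id}_P)$ arises from $T_B(P)$ by adjoining finitely many arrows. It is quasi-isomorphic to $B$, because $\mathrm{Cone}\,\mathrm{id}_P$ is contractible. ∎

## 6 The topological B model

Let $Y$ be smooth and quasi-projective of dimension $m$. Its unbounded quasicoherent derived category $D_{qc}(Y)$ is generated by one perfect complex [16]. Fix such a generator $G=\bigoplus_{a=1}^rG_a$, and consider the $S$-algebra $B=R\mathrm{End}(G)^{op}$. I need four facts.

**(i)** The functor $R\mathrm{Hom}(G,-)$ identifies $D_{qc}(Y)$ with the derived category of $B$-modules [16]. Bimodules correspond to kernels in $D_{qc}(Y\times Y)$ [17]. The bimodule $B$ corresponds to $\mathcal O_\Delta$, and the $Be_a\otimes e_bB$ correspond to the external products $G_a\boxtimes G_b^\vee$.

**(ii)** $B$ is hfp as an $S$-algebra. Efimov proved that the bounded coherent derived category of a separated scheme of finite type over $\mathbb C$ is hfp [18, Theorem 1.4]. This property of dG algebras is Morita invariant, and it holds for smooth proper algebras such as $S$ [12]. Thus $B$ and $S$ are hfp over $\mathbb C$. Maps from $B$ to $R$ under $S$ form the homotopy fiber of $\mathrm{Map}(B,R)\to\mathrm{Map}(S,R)$, and the claim follows.

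**(iii)** $D_{fd}(B)\simeq D_c(Y)$. Objects of $D_c(Y)$ clearly have finite-dimensional $R\mathrm{Hom}(G,-)$. Conversely, suppose $M$ has this property, and let $j:Y\to\bar Y$ be a smooth projective compactification. Then $R\mathrm{Hom}(N,Rj_*M)=R\mathrm{Hom}(j^*N,M)$ is finite-dimensional for all perfect $N$. Over a smooth proper dG algebra, modules with finite-dimensional cohomology are perfect [12], so $Rj_*M$ is bounded and coherent. Taking $N=\mathcal O_p$ with $p\notin Y$ shows that its support misses the boundary. Hence $M\in D_c(Y)$.

**(iv)** If $F\to B$ is a quasi-isomorphism from a finite quadratic cell algebra, then $\Pi_{m+1}(F)\simeq R\mathrm{End}(\pi^*G)^{op}$, where $\pi:K_Y\to Y$ is the projection. Indeed, the right side is $\bigoplus_{k\ge0}B_k$, with $B_k=R\mathrm{Hom}(G,G\otimes\omega_Y^{-k})$. Since $\mathcal O_\Delta^\vee=\Delta_*\omega_Y^{-1}[-m]$, fact (i) gives a quasi-isomorphism of bimodules $K^\vee[m]\to B_1$. It extends to an algebra map $\Pi_{m+1}(F)\to\bigoplus_kB_k$. This is a quasi-isomorphism in each weight, because $B_1\otimes^L_BB_k\simeq B_{k+1}$. Note that $\pi^*G$ generates $D_{qc}(K_Y)$, since $\pi$ is affine.

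**Proof of Theorem 2(a).** Write $[\mathcal O_\Delta]=\sum_k\alpha_k\boxtimes\beta_k$. Choose the $G_a$ to include a generator and objects of classes $\alpha_k$ and $\beta_k^\vee$. By (i) and (ii), Proposition 5.1 applies. By Lemma 3.1, $B$ is then quasi-isomorphic to a finite quadratic cell algebra $F$. Facts (iii) and (iv) give
$$D_c(Y)\simeq D_{fd}(F),\qquad D_c(K_Y)\simeq D_{fd}(\Pi_{m+1}F). \tag{4}$$
Each charge group is finitely generated, being a subgroup of $\mathbb Z^r$. Propositions 3.3 and 4.1 now give both models. ∎

**Proof of Theorem 1.** Put $Y=Z\times\mathbb C$, so that $K_Y=K_Z\times\mathbb C$. Let $t,t'$ be the two flat coordinates on $Y\times Y$. The diagonal of $Y$ has the resolution
$$0\to\mathcal O_{\Delta_Z\times\mathbb C^2}\xrightarrow{\ t-t'\ }\mathcal O_{\Delta_Z\times\mathbb C^2}\to\mathcal O_{\Delta_Y}\to0 ,$$
so its class is zero. We therefore obtain (4) with $r=1$ and *any* generator $G$.

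Take $G=G_0\oplus G_0[1]$, with $G_0$ a generator. All charges $\chi(G,M)$ on $Y$ and $\chi(\pi^*G,M)$ on $K_Y$ then vanish. Thus $\Gamma=0$ in both cases, and Proposition 4.1 applies to any single object. ∎

For example, let $X$ be a Calabi-Yau threefold, and take as elementary brane a D-particle, meaning the skyscraper sheaf of a point of $X\times\mathbb C^2$. Theorem 1(b) gives a finite-dimensional cyclic dG algebra whose cohomology is $\Lambda^*\mathbb C^5$. Every compactly supported brane, including every brane wrapped on $X$, is a finite matrix solution of its quadratic equations. The global geometry of $X$ is carried by finitely many BRST-trivial states and their products.

Theorem 2(a) also gives threefolds with the degree three pairing of [2]. If $Y$ is the total space of a vector bundle $\mathcal V$ over $X$, the Koszul resolution shows that $[\mathcal O_{\Delta_Y}]$ is the pullback of
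$$\Delta_*\sum_k(-1)^k[\Lambda^k\mathcal V^*]\in K_0(X\times X). \tag{5}$$
For a line bundle $L$ on a projective curve $X$, this is a combination of classes $\mathcal O_p\boxtimes\mathcal O_p$, so it decomposes. Hence every local Calabi-Yau curve $\mathrm{Tot}(L\oplus L^{-1}\omega_X)=K_Y$, of any genus, has a finite cubic string field theory.

## 7 The obstruction

Now start from an arbitrary finite dG category, with total algebra $A$ and no tadpole. I make no assumption on its radical, which need not be preserved by $Q$.

**Lemma 7.1.** *A simple finite-dimensional dG $A$-bimodule $L$ is either contractible or of the form $U\otimes U'$, with $U$ a left and $U'$ a right dG module.*

*Proof.* Forget the differential and choose a simple graded sub-bimodule $L_0$. Then $L_0+dL_0$ is a dG sub-bimodule, so it equals $L$. The surjection $L_0\to L/L_0$ induced by $d$ is a bimodule map of degree one, hence is bijective or zero. If it is bijective, the composite $L\to L/L_0\cong L_0\subset L$ is a contracting homotopy.

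Otherwise $L=L_0$. Let $U\subset L$ be a simple graded left submodule, and put $U'=\mathrm{Hom}_A(U,L)$. Endomorphisms of $U$ of nonzero degree are nilpotent, so Schur's lemma gives $\mathrm{End}_A(U)=\mathbb C$. Evaluation $U\otimes U'\to L$ is therefore injective, and it is surjective by simplicity.

Let $\iota\in U'$ be the inclusion, and choose a degree zero functional $\lambda$ with $\lambda(\iota)=1$. The operator $d_Uu=(1\otimes\lambda)d(u\otimes\iota)$ obeys the left Leibniz rule. Thus $d-d_U\otimes1$ is left $A$-linear, and equals $1\otimes d_{U'}$ for an operator obeying the right Leibniz rule. Finally,
$$0=d^2=d_U^2\otimes1+1\otimes d_{U'}^2 .$$
This forces $d_U^2$ to be a scalar of degree two, so both squares vanish. ∎

**Proof of Theorem 2(b).** Suppose $c(\tilde A)\simeq D_c(Y)$. An object $M=(V,q)$ defines the right dG module $\hat M=\bigoplus_aV_a\otimes e_aA$, with differential $Q+q$. It is projective as a graded module. For a dG bimodule $L$, put
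$$H_L(M,N)=\hat N\otimes_AL\otimes_A\mathrm{Hom}_A(\hat M,A).$$
This is a dG bimodule over $c(\tilde A)$. It depends exactly on $L$, and $H_A(M,N)=\mathrm{Hom}(M,N)$.

Take a composition series of $A$ as a dG bimodule. By Lemma 7.1, it induces a finite filtration of $\mathrm{Hom}(M,N)$ whose quotients are acyclic or of the form $\Phi(M)\otimes\Psi(N)$. Here $\Phi$ and $\Psi$ are contravariant and covariant dG functors to finite-dimensional complexes.

Let $Y=\mathrm{Tot}(\mathcal V\to X)$, with zero section $i$. Restrict the filtration along $i_*:D_c(X)\to D_c(Y)$. Since $X$ is smooth and projective, the restrictions of $\Phi$ and $\Psi$ are representable [12, 16]. By (i), the kernel $\kappa$ defined by
$$R\mathrm{Hom}_Y(i_*M,i_*N)=R\Gamma\big(X\times X,\ \kappa\otimes(M^\vee\boxtimes N)\big)$$
is thus a finite iterated extension of external products of perfect complexes.

Duality for $i$ gives $(i_*M)^\vee=i_*(M^\vee\otimes\det\mathcal V)[-\mathrm{rk}\,\mathcal V]$. By the projection formula,
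$$\kappa=L(i\times i)^*\mathcal O_{\Delta_Y}\otimes(\det\mathcal V\boxtimes\mathcal O_X)[-\mathrm{rk}\,\mathcal V].$$
Hence $(i\times i)^*[\mathcal O_{\Delta_Y}]$ decomposes. By homotopy invariance of $K_0$, the map $(i\times i)^*$ is inverse to pullback along $Y\times Y\to X\times X$. So $[\mathcal O_{\Delta_Y}]$ decomposes. ∎

**Proof of Theorem 2(c).** If $[\mathcal O_\Delta]=\sum_k\alpha_k\boxtimes\beta_k$, then every $x\in K_0(Y)$ satisfies
$$x=\sum_k\chi(x\alpha_k)\,\beta_k .$$
So $K_0(Y)$ is finitely generated, and numerically trivial classes vanish. In particular, it is torsion-free and the Chern character is injective. The same identity in cohomology shows that the classes $\mathrm{ch}(\beta_k)$ span $H^*(Y,\mathbb Q)$. Therefore $K_0(Y)$ is free of rank $\dim H^*(Y,\mathbb Q)$, and all cohomology has type $(p,p)$.

Take a finite model with elementary branes $E_a$, and an object $M=(V,q)$. The Euler characteristic of a finite-dimensional complex does not depend on its differential, so
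$$\chi(M,N)=\sum_a\chi(V_a)\,\chi(E_a,N)\qquad\text{for all }N.$$
It follows that $[M]=\sum_a\chi(V_a)[E_a]$, and the $[E_a]$ generate $K_0(Y)$.

Conversely, charges are additive on $K_0(Y)$. Generators of $K_0(Y)$ therefore have charges that generate $\Gamma$, and Proposition 4.1 applies to (4). ∎

The obstruction also occurs for noncompact spaces. Let $X$ be a surface with ample canonical bundle and $b_1(X)>0$, and take $\mathcal V=\omega_X$. The class (5) acts on cohomology as multiplication by $1-e^{-c_1(\omega_X)}$. This is nonzero on $H^1(X)$ by hard Lefschetz, whereas external products kill odd cohomology. So the Calabi-Yau threefold $K_X$ has no finite model, although $K_X\times\mathbb C$ has one.

## 8 Conclusions and speculations

On $Z\times\mathbb C$ the problem of generators has the smallest possible answer: one brane with finitely many states, and that brane can be chosen freely. On a smooth projective variety, a finite answer exists exactly when the diagonal decomposes, and the admissible elementary branes are then the generating sets of $K_0$. The number of generators thus depends on the choice of off-shell state spaces, as well as on the on-shell category.

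These are statements about dG categories at tree level. Solutions are identified up to homotopy equivalence, and no reality or stability condition is imposed. The finite state spaces are quasi-isomorphic to the usual ones but are not derived from a worldsheet. I have not bounded their dimension, nor compared the cyclic pairing with the one defined by a holomorphic volume form.

For a Calabi-Yau manifold $X$, one flat direction is necessary and sufficient for finite equations of motion, and two suffice for a finite action. The arguments here do not decide whether $X\times\mathbb C$ also has a cyclic finite model. More speculatively, one can ask whether the model on $X\times\mathbb C^2$ is the twist of a supersymmetric matrix model, as happens in flat space [5].
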